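\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{df}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{ver}{Finite verification}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[$D(4)$-quintuples and a unit close to one]{$D(4)$-QUINTUPLES AND A UNIT CLOSE TO ONE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We shorten the proof, due to Bliznac Trebje\v{s}anin and Filipin, that there is no $D(4)$-quintuple. One interpolation determinant replaces their version of Rickert's theorem and their three bounds for linear forms in logarithms. With no new computation, we prove that the three smallest elements $a<b<c$ of a quintuple form a non-regular triple with $ac<3\cdot10^{14}$. We do not check these remaining triples independently: for them we rely on a small part of the original computation.
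\end{abstract}

\maketitle

\section{Introduction}

\begin{df}
For a nonzero integer $n$, a $D(n)$-$m$-tuple is a set of $m$ positive integers such that $pq+n$ is a square for any two different elements $p,q$. A $D(4)$-triple $a<b<c$ is regular if $c=a+b+2\sqrt{ab+4}$.
\end{df}

Dujella and Ramasamy \cite{DR} conjectured that a $D(4)$-triple has only one extension by a larger element, namely
$$d_+(a,b,c)=a+b+c+\tfrac12\left(abc+\sqrt{(ab+4)(ac+4)(bc+4)}\right).$$
Filipin showed that the fourth element of a quintuple must be $d_+$ \cite{F1}, and that there are only finitely many quintuples \cite{F2}. For $n=1$, He, Togb\'e and Ziegler \cite{HTZ} proved that there is no quintuple. Recently, following He and Togb\'e \cite{HT}, Dujella, Kazalicki and Slijep\v{c}evi\'c \cite{DKS} gave a computer-assisted proof that the extension is unique for $n=1$. Doubling turns a $D(1)$-tuple into a $D(4)$-tuple, but a $D(4)$-tuple may have odd elements, so the next theorem is more general than that of \cite{HTZ}.

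\begin{theorem}[Bliznac Trebje\v{s}anin and Filipin \cite{BTF}]\label{main}
No $D(4)$-quintuple exists.
\end{theorem}

The proof in \cite{BTF} is the only one known to us. It uses a new version of Rickert's theorem and the theorems of Aleksentsev, Mignotte and Laurent to reach $ac<1.2\cdot10^{28}$. It ends with six searches, which took more than three weeks of computer time. We start from three earlier results that are also used in \cite{BTF}, and prove the following by hand.

\begin{theorem}\label{new}
If $a<b<c<d<e$ is a $D(4)$-quintuple, then $\{a,b,c\}$ is not regular and $ac<3\cdot10^{14}$.
\end{theorem}

The proof of Theorem \ref{new} is complete and uses nothing proved in \cite{BTF}. \emph{It falls short of an independent proof of Theorem \ref{main} by one finite verification, which we have not run.} The verification is stated in Section \ref{nonreg} and is contained in the computations reported in \cite{BTF}. Its triples are generated by pairs $\{p,q\}$ with $\sqrt{pq+4}<4200$, whereas the search in \cite{BTF} goes beyond $10^7$.

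The main idea is that $d=d_+$ forces a near-relation between three Pell units. With $\alpha_{pq}=\frac12(\sqrt{pq+4}+\sqrt{pq})$, the unit $\alpha_{ad}/(\alpha_{ab}\alpha_{ac})$ differs from $1$ by about $1/(bc)$. A fifth element would give many algebraic numbers of small height which are extremely close to powers of this one unit, and a determinant in one variable rules this out. We have not seen this unit used before.

The determinant method is Laurent's \cite{L}, and the zero lemma is that of \cite{LMN}. The gain from numbers close to $1$ goes back to Shorey \cite{S}, and the use of the box principle to reduce the number of logarithms to Bombieri \cite{Bo} (see also \cite{BB}). The closest work is \cite{DKS}. There the columns of a determinant are likewise lattice points of a convex body, the generators are formed from the solution itself, and two nearly equal units are used for regular triples. Our congruences follow the method of Dujella and Peth\H{o} \cite{DP}. For regular triples we add a third modulus to the two used in \cite{HTZ,BTF}, and this removes the computer from that case.

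\section{Known results about $D(4)$-quintuples}

From now on $a<b<c<d<e$ is a $D(4)$-quintuple. We define positive integers by
\begin{gather*}
r^2=ab+4,\quad s^2=ac+4,\quad t^2=bc+4,\\
x^2=ad+4,\quad y^2=bd+4,\quad z^2=cd+4,\\
X^2=ae+4,\quad Y^2=be+4,\quad Z^2=ce+4,\quad W^2=de+4.
\end{gather*}
We quote three results. The papers they come from use linear forms in logarithms and computer calculations.

\begin{lemma}[{\cite[Theorem 1]{F1}}]\label{dplus}
We have $d=d_+(a,b,c)$.
\end{lemma}

\begin{lemma}[{\cite[Lemmas 2.2 and 2.3]{BF}}]\label{blarge}
We have $b>10^5$. If $\{a,b,c\}$ is not regular, then $b>4a$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 3]{F2}}]\label{lmn}
There are $\varepsilon=\pm1$ and positive integers $l,m,n$ with
\begin{align*}
W\sqrt a+X\sqrt d&=(2\varepsilon\sqrt a+2\sqrt d)\,\alpha_{ad}^{2l},\\
W\sqrt b+Y\sqrt d&=(2\varepsilon\sqrt b+2\sqrt d)\,\alpha_{bd}^{2m},\\
W\sqrt c+Z\sqrt d&=(2\varepsilon\sqrt c+2\sqrt d)\,\alpha_{cd}^{2n}.
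\end{align*}
\end{lemma}

Lemma \ref{dplus} gives $2x=at+rs$, $2y=bs+rt$ and $2z=cr+st$. Since $at<rs$, we have $ad<x^2<r^2s^2$. With $rst>abc$ and $b>10^5$ this yields
\begin{equation}\label{dsize}
abc+c<d<1.001\,abc.
\end{equation}

\section{Pell equations and congruences}

The three lemmas of this section are variants of standard facts (compare \cite{HTZ,BTF,HT}). We include their proofs.

\begin{lemma}\label{cong}
Let $\{p,q\}$ be a $D(4)$-pair, in either order, and $R=\sqrt{pq+4}$. Let $P,Q,k$ be integers with
\begin{equation}\label{orbit}
Q\sqrt p+P\sqrt q=(2\sqrt p+2\sqrt q)\,\alpha_{pq}^{2k},
\end{equation}
and let $\kappa\in\{0,1\}$ be the residue of $k$ modulo $2$. Then $p$ divides $P-2$, and
$$\frac{P-2}{p}\equiv qk^2+Rk\pmod{pq},\qquad \frac{P-2}{p}\equiv\kappa q\pmod R.$$
\end{lemma}

\begin{proof}
Write $\alpha_{pq}^i=\frac12(V_i+U_i\sqrt{pq})$, so that $U_0=0$, $U_1=1$ and $U_{i+1}=RU_i-U_{i-1}$. We have $P=V_{2k}+pU_{2k}$ and $V_{2k}=2+pqU_k^2$, hence $(P-2)/p=qU_k^2+U_{2k}$. By induction, $(U_{2i},U_{2i+1})$ is congruent to $(iR,2i+1)$ modulo $pq$ and to $(0,(-1)^i)$ modulo $R$.
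\end{proof}

Replacing $\sqrt a$ by $\varepsilon\sqrt a$, the first equation of Lemma \ref{lmn} becomes
$$\varepsilon W\sqrt a+X\sqrt d=(2\sqrt a+2\sqrt d)\,\alpha_{ad}^{2\varepsilon l},$$
and similarly for the other two. So the following quotients are integers, and
\begin{gather}
\frac{X-2}a\equiv\varepsilon xl,\qquad \frac{Y-2}b\equiv\varepsilon ym,\qquad \frac{Z-2}c\equiv\varepsilon zn\pmod d,\label{lin}\\
\frac{\varepsilon W-2}{d}\equiv al^2+\varepsilon xl\equiv bm^2+\varepsilon ym\pmod d.\label{quad}
\end{gather}
Multiplying \eqref{quad} by $\varepsilon W+2\equiv4\pmod d$, we get
\begin{equation}\label{emod}
e\equiv4(al^2+\varepsilon xl)\pmod d.
\end{equation}

\begin{lemma}\label{small}
Let $p<q$ be two of $a,b,c$, and let $P=\sqrt{pe+4}$, $Q=\sqrt{qe+4}$. Then \eqref{orbit} holds for some integer $k\ge0$.
\end{lemma}

\begin{proof}
Put $\alpha=\alpha_{pq}$, $R=\sqrt{pq+4}$ and $Q_i\sqrt p+P_i\sqrt q=(Q\sqrt p+P\sqrt q)\alpha^{-i}$. Modulo $2$ we have $R\equiv pq$, $P\equiv pe$ and $Q\equiv qe$. So $P_1=(RP-pQ)/2$ and $Q_1=(RQ-qP)/2$ are integers, and by the recurrence so are all $P_i,Q_i$. From $Q_{i+1}-Q_{i-1}=-qP_i$ and \eqref{lin} we get $Q_{2i}\equiv Q\equiv2\pmod q$.

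As $qP^2-pQ^2=4(q-p)$, there is a real $\phi>0$ with
$$Q_i\sqrt p=2\sqrt{q-p}\,\sinh(\phi-i\log\alpha),\qquad P_i\sqrt q=2\sqrt{q-p}\,\cosh(\phi-i\log\alpha).$$
Choose $k\ge0$ with $|\phi-2k\log\alpha|\le\log\alpha$. Then $Q_{2k}^2\le q(q-p)$, so $Q_{2k}$ is $2$ or $2-q$. In the second case $p\le3$ and $P_{2k}^2=R^2-4p$, which is impossible since $R>316$. Hence $Q_{2k}=P_{2k}=2$.
\end{proof}

\begin{lemma}\label{order}
We have $l>m>n$ and $10(m-n)<n\log\sqrt{c/b}$.
\end{lemma}

\begin{proof}
For $p\in\{a,b,c\}$ put
\begin{equation}\label{Wi}
W_i(p)=2\varepsilon\cosh\phi+2\sqrt{d/p}\,\sinh\phi,\qquad \phi=2i\log\alpha_{pd},
\end{equation}
so that $W=W_l(a)=W_m(b)=W_n(c)$. These sequences satisfy
$$W_0=2\varepsilon,\qquad W_1-W_0=d\big(\sqrt{pd+4}+\varepsilon p\big),\qquad W_{i+1}-2W_i+W_{i-1}=pd\,W_i.$$
The number $\sqrt{pd+4}+\varepsilon p$ is a positive integer, and it increases with $p$ because $2z<d$. By induction, $W_i(p)$ is positive and strictly increasing in both $i$ and $p$ for $i\ge1$. Hence $l>m>n$.

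The right side of \eqref{Wi} increases with $\phi>0$, and for fixed $\phi$ it decreases with $p$. Therefore $m\log\alpha_{bd}<n\log\alpha_{cd}$. The second claim follows, since $\alpha_{cd}/\alpha_{bd}<\sqrt{c/b}$ and $\log\alpha_{bd}>10$.
\end{proof}

\section{A unit close to one and an interpolation determinant}

Put $(a_1,a_2,a_3)=(b,c,d)$, $(X_1,X_2,X_3)=(Y,Z,W)$, and
$$\alpha_i=\alpha_{aa_i},\qquad\theta_i=\log\alpha_i,\qquad\rho=\frac{\alpha_3}{\alpha_1\alpha_2},\qquad\delta=\log\rho.$$

\begin{lemma}\label{unit}
We have $0<\delta<1/(bc)<10^{-10}$.
\end{lemma}

\begin{proof}
We have $2\cosh\theta_3=x=\frac12(rs+at)$ and $2\cosh(\theta_1+\theta_2)=\frac12(rs+a\sqrt{bc})$. The difference $\frac12a(t-\sqrt{bc})$ lies strictly between $0$ and $a/\sqrt{bc}$. On the other hand, $2\sinh(\theta_1+\theta_2)=\frac12(r\sqrt{ac}+s\sqrt{ab})>a\sqrt{bc}$. Now apply the mean value theorem.
\end{proof}

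The fifth element enters through the numbers
$$L=\log X,\qquad \eta_i=\tfrac12\big(X+X_i\sqrt{a/a_i}\big),\qquad \nu_i=1-a/a_i.$$
The conjugate of $\eta_i\in\mathbb Q(\sqrt{aa_i})$ is $\nu_i/\eta_i$, and $\eta_i+\nu_i/\eta_i=X$. Hence
\begin{equation}\label{close}
0<L-\log\eta_i=\log(1+\nu_i/\eta_i^2)<2\exp(-2L).
\end{equation}
Moreover $\sqrt{a_i}\,\eta_i$ is an algebraic integer, being a root of $\zeta^2-X\sqrt{a_i}\,\zeta+a_i-a$.

\begin{proposition}\label{upper}
We have $L<199000\,\theta_3\log(cd)$ and $l<10^5\log(cd)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lmn}, $\eta_3=(1+\varepsilon\sqrt{a/d})\,\alpha_3^{2l}$. So $2l\theta_3<L+1$, and the second inequality follows from the first. Suppose that
\begin{equation}\label{assume}
L\ge199000\,\theta_3\log(cd).
\end{equation}
Since $\alpha_3>10^5$ and $cd>10^{15}$, we then have $L>6\cdot10^6\,\theta_3$ and $L>7\cdot10^7$.

On $\mathbb R^3$, with coordinates $(u,k_1,k_2)$, consider the linear forms
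$$k_3=k_1+k_2,\qquad v_i=u\theta_i-k_i\log\eta_i\quad(i=1,2,3),\qquad w=v_3-v_1-v_2.$$
At an integer point, the number
$$\Theta=\exp w=\rho^u\eta_1^{k_1}\eta_2^{k_2}\eta_3^{-k_3}$$
lies in $\mathbb K=\mathbb Q(\sqrt{ab},\sqrt{ac},\sqrt{ad})$.

\smallskip
\emph{Step 1: a nonzero determinant.}
Let $T=\lfloor L/100\rfloor$ and $M=21T$, so that $0.2099L<M\le0.21L$. The cylinder
$$\mathcal B:\qquad |u|\le580L,\qquad v_1^2+v_2^2+(v_1+v_2)^2\le(L/100)^2$$
has volume
$$1160L\cdot\frac{\pi}{\sqrt3}\cdot\frac{(L/100)^2}{\log\eta_1\log\eta_2}>0.21L\ge M.$$
By averaging over translations, some translate $\mathbf c+\mathcal B$ contains a set $\Sigma$ of $M$ integer points. They have different coordinates $u$, because changing $k_i$ with $u$ fixed changes $v_i$ by at least $\log\eta_i>L/50$.

Form the matrix with entries $\binom u\tau\Theta^\sigma$. Its $M$ rows are indexed by the pairs of integers $0\le\tau<T$, $|\sigma|\le10$. Its columns are indexed by the points of $\Sigma+\{(\lambda,0,0):\lambda=0,1,\dots,20\}$.

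The rows are linearly independent. Otherwise there are distinct $\sigma_1,\dots,\sigma_q$, with $1\le q\le21$, and nonzero polynomials $P_1,\dots,P_q$ of degree less than $T$, such that
$$\sum_{i=1}^qP_i(u+\lambda)\rho^{\lambda\sigma_i}\Theta^{\sigma_i}=0\qquad(0\le\lambda<q)$$
at every point of $\Sigma$. Then the polynomial $\det\big(P_i(\zeta+\lambda)\rho^{\lambda\sigma_i}\big)_{i,\lambda}$ in $\zeta$ has $M$ zeros and degree less than $M$. But it is not zero: its leading coefficient is the product of those of the $P_i$ and the Vandermonde determinant of the distinct numbers $\rho^{\sigma_i}$.

So there is a nonzero $M\times M$ minor $\Delta\in\mathbb K$. Write its columns as $\mathbf c+\mathbf p_j$, $1\le j\le M$, and put $N=581L$. Each $\mathbf p_j$ is a point of $\mathcal B$ with $u$ increased by at most $20$. Hence at each $\mathbf p_j$ we have
\begin{equation}\label{box}
|u|\le N,\qquad v_1^2+v_2^2+(v_1+v_2)^2\le(0.01001L)^2,\qquad |k_i|\le581\theta_i
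\end{equation}
for $i=1,2,3$. By \eqref{close} and Lemma \ref{unit}, also
\begin{equation}\label{w}
|w-\delta u|<L\exp(-2L),\qquad |w|<10^{-7}L.
\end{equation}

Summing over the rows, we have
$$\sum\sigma=0,\qquad\sum|\sigma|=\tfrac{110}{21}M,\qquad\sum\sigma^2=\tfrac{110}3M.$$
In $\Delta$ and its conjugates, row operations allow us to replace $\binom u\tau$ by $(u-u_0)^\tau/\tau!$ for any real $u_0$. Together with $\sum\sigma=0$, this shows that the translation by $\mathbf c$ has no effect. So from now on all linear forms are evaluated at the points $\mathbf p_j$.

Put $\Pi=M!\prod N^\tau/\tau!$, the product being over the rows. From $\log\tau!\ge\tau\log\tau-\tau$ and comparison with an integral,
\begin{equation}\label{Pi}
\frac{\log\Pi}M\le\log M+\frac L{200}\Big(\log58100+\frac32\Big)<0.0624L.
\end{equation}

\smallskip
\emph{Step 2: the determinant is small.}
By \eqref{w},
$$|\exp(\sigma w)-\exp(\sigma\delta u)|<\exp(-1.999L).$$
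Split each row into its main part $u^\tau\exp(\sigma\delta u)/\tau!$ and an error. Then $\Delta$ is a sum of $2^M$ determinants $\Delta_I$, where $I$ is the set of rows in which the main part is taken.

Let $i=|I|$, and replace $u$ by $\zeta u$ in the rows of $I$. This gives an entire function of $\zeta$ whose value at $1$ is $\Delta_I$. It vanishes at $0$ to order at least $0+1+\dots+(i-1)$, because in the Taylor expansions two rows with the same power of $\zeta$ are proportional. The maximum principle on $|\zeta|=\exp(11)$ gives
$$\log\frac{|\Delta_I|}\Pi\le-\frac{11}2i(i-1)+\frac{11}2TM+\frac{110}{21}M\delta N\exp(11)-1.999L(M-i).$$
The second term is at most $0.055LM$ and the third at most $0.0183LM$. Also
$$1.999Li-\tfrac{11}2i(i-1)\le2Li-\tfrac{11}2i^2\le\tfrac2{11}L^2<0.8663LM.$$
Thus $\log(|\Delta_I|/\Pi)<-1.059LM$, and summing over $I$ we obtain
\begin{equation}\label{smalldet}
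\log|\Delta|<\log\Pi-1.05LM.
\end{equation}

\smallskip
\emph{Step 3: the denominator.}
By \eqref{box}, in each of the $M!$ terms of $\Delta$ the exponent of $\eta_i$ has absolute value at most $K_i=\lfloor\frac{110}{21}\cdot581\,\theta_iM\rfloor$. For an integer $k$ with $|k|\le K_i$, the number
$$(a_i\eta_i)^{K_i}\eta_i^k=(\sqrt{a_i}\,\eta_i)^{K_i+k}(\sqrt{a_i})^{K_i-k}$$
is an algebraic integer. The binomial coefficients are integers and $\rho$ is a unit. So
$$\Delta^*=\Delta\prod_{i=1}^3(a_i\eta_i)^{K_i}$$
is a nonzero algebraic integer of $\mathbb K$. By $\theta_1+\theta_2<\theta_3$ and \eqref{assume},
\begin{equation}\label{denom}
\sum_{i=1}^3K_i\log a_i\le3044\,M\theta_3\log(cd)<0.0153LM.
\end{equation}

\smallskip
\emph{Step 4: the conjugates.}
Let $G$ be the Galois group of $\mathbb K$. No product of two of $a,b,c,d$ is a square. Hence $G$ consists either of all eight sign changes of the $\sqrt{aa_i}$, or of the four even ones.

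Changing the sign of $\sqrt{aa_i}$ sends $\alpha_i^u\eta_i^{-k_i}=\exp v_i$ to $\nu_i^{-k_i}\exp(-v_i)$. So, apart from these powers of the $\nu_i$, a conjugate $g\Theta$ equals $\exp(\pm(w+2v_g))$, where $v_g$ is one of the forms $0$, $v_1$, $v_2$, $v_1+v_2$. In both cases, each of these forms occurs for a quarter of the $g\in G$, and each $\sqrt{aa_i}$ changes sign for half of them.

Write $\|v\|^2=\frac1M\sum_jv(\mathbf p_j)^2$. The Cauchy--Schwarz inequality, applied to each term of $g\Delta$, gives
\begin{equation}\label{conj}
\log|g\Delta|\le\log\Pi+M\sqrt{\tfrac{110}3}\,\big(10^{-7}L+2\|v_g\|\big)+\sum_{i:\ g\eta_i\ne\eta_i}K_i\log\frac1{\nu_i}.
\end{equation}
By \eqref{box}, $\|v_1\|+\|v_2\|+\|v_1+v_2\|\le\sqrt3\cdot0.01001L$. So the mean over $G$ of the middle term is less than $0.0525LM$. The mean of $\log|g(a_i\eta_i)|$ is $\log a_i+\frac12\log\nu_i$, so the $\nu_i$ cancel when we pass to $\Delta^*$. For the identity, \eqref{smalldet} improves \eqref{conj} by at least $1.05LM$. Since $|G|\le8$, we conclude from \eqref{Pi} and \eqref{denom} that
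$$0\le\frac1{|G|}\sum_{g\in G}\log|g\Delta^*|<\Big(0.0624+0.0525+0.0153-\frac{1.05}8\Big)LM<0.$$
This contradiction proves the proposition.
\end{proof}

\section{Quintuples beginning with a regular triple}

In this section $c=a+b+2r$. Then $s=a+r$, $t=b+r$, $c=s+t$, $d=rst$ and
\begin{gather*}
rs=at+4,\qquad rt=bs+4,\qquad st=cr-4,\\
x=rs-2=at+2,\qquad y=rt-2,\qquad z=st+2.
\end{gather*}
These identities show that the greatest common divisor of any two of $r,s,t$ divides $4$. Note also that $a<r<b$.

\begin{lemma}\label{gapreg}
If $\{a,b,c\}$ is regular, then $l>t(r-6)/8$.
\end{lemma}

\begin{proof}
Let $\kappa_1,\kappa_2,\kappa_3\in\{0,1\}$ be the parities of the integers $k$ of Lemma \ref{small} for the pairs $\{a,b\}$, $\{a,c\}$, $\{b,c\}$. As $r,s,t$ divide $d$, we can compare \eqref{lin} with the second congruence of Lemma \ref{cong}. This gives
\begin{align}
2\varepsilon l+\kappa_1t&\equiv2\varepsilon m+\kappa_1s\equiv0\pmod r,\label{modr}\\
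2\varepsilon l+\kappa_2t&\equiv2\varepsilon n+\kappa_2r\equiv0\pmod s,\label{mods}\\
2\varepsilon m+\kappa_3s&\equiv2\varepsilon n+\kappa_3r\equiv0\pmod t.\label{modt}
\end{align}
Also $t\mid e$, since $e=\frac{Y-2}b(Y+2)\equiv\kappa_3c(\kappa_3bc+4)\equiv0\pmod t$.

We first show that
\begin{equation}\label{first}
2n>(2-\kappa_3)t+4.
\end{equation}
Lemma \ref{order} and $\sqrt{c/b}<t/b=1+r/b$ give $0<m-n<nr/(10b)$. If $2(m-n)\ge t-a$, then $2(m-n)>b$, so $2n>10b>2t+4$. Suppose that $2(m-n)<t-a$. By \eqref{modt} we have $2(m-n)\equiv-\varepsilon\kappa_3a\pmod t$, which forces $2(m-n)=a$, $\varepsilon=-1$ and $\kappa_3=1$. Then $2n>10ab/r>r$ and $2n\equiv r\pmod t$, so $2n\ge t+r$. This proves \eqref{first}.

Two of the three parities are equal. If $\kappa_2=\kappa_3$, then $2\varepsilon n+\kappa_3r$ is divisible by $s$ and $t$, and is nonzero by \eqref{first}. Hence $2n\ge st/4-r$. If $\kappa_1=\kappa_3$, then in the same way $2m\ge rt/4-s$. In both cases the lemma follows from $l>m>n$.

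It remains to consider $\kappa_1=\kappa_2=1-\kappa_3$. Let $\gamma=\gcd(r,s)$, which divides both $4$ and $a$. By \eqref{modr} and \eqref{mods}, $2\varepsilon l+\kappa_1t=v\,rs/\gamma$ for an integer $v$. Put $u=4v/\gamma$. Since $rs/\gamma=(a/\gamma)t+4/\gamma$, we have $2\varepsilon l\equiv u\pmod t$. Now \eqref{emod} and $x\equiv2\pmod t$ give
$$u(au+4)\equiv e\equiv0\pmod t.$$
By \eqref{first}, $|u|rs/4\ge2l-\kappa_1t>t+4\ge rs/a$, so $|au|>4$. Therefore $u(au+4)$ is positive, and hence at least $t$. It follows that $(au+2)^2\ge at+4>r^2$, so $a|u|>r-2$. Finally,
$$2l\ge\frac{|u|rs}4-t>\frac{(r-2)t}4-t=\frac{t(r-6)}4.\qedhere$$
\end{proof}

\begin{theorem}\label{regular}
The three smallest elements of a $D(4)$-quintuple do not form a regular triple.
\end{theorem}

\begin{proof}
Suppose they do. By Lemma \ref{blarge}, $r\ge317$ and $rt>3.1\cdot10^7$. From $c<2t$ and $s<2r$ we get $cd<(2rt)^2$. Lemma \ref{gapreg} and Proposition \ref{upper} now give
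$$0.12\,rt<l<2\cdot10^5\log(2rt).$$
At $rt=3.1\cdot10^7$ the left side is $3.72\cdot10^6$ and the right side is less than $3.6\cdot10^6$. From there on the left side grows faster, so we have a contradiction.
\end{proof}

\section{Quintuples beginning with a non-regular triple}\label{nonreg}

Here the usual congruence argument \cite{DP,HTZ} is enough.

\begin{lemma}\label{gap}
If $\{a,b,c\}$ is not regular, then $l>0.6\sqrt{ac}$.
\end{lemma}

\begin{proof}
Suppose that $l\le0.6\sqrt{ac}$. By \eqref{dsize}, $bl^2<0.36d$ and $yl<0.6d$. So $al^2+\varepsilon xl$ and $bm^2+\varepsilon ym$ both lie in $(0,0.96d)$ if $\varepsilon=1$, and in $(-0.6d,0.36d)$ if $\varepsilon=-1$. By \eqref{quad} they are equal, that is, $bm^2-al^2=\varepsilon(xl-ym)$. Multiplying by $\varepsilon(xl+ym)$ and rearranging, we get
$$(bm^2-al^2)\big(d+\varepsilon(xl+ym)\big)=4(l^2-m^2).$$
The right side is a positive integer less than $1.44ac$. But $b>4a$ gives $x<0.51y$, so the second factor on the left exceeds $0.09d>9000ac$. This is impossible.
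\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
The triple is not regular, by Theorem \ref{regular}. Put $A=\sqrt{ac}$. By \eqref{dsize}, $cd<1.001A^6$, so Lemma \ref{gap} and Proposition \ref{upper} give
$$0.6A<10^5(6\log A+0.001).$$
Hence $A<1.7\cdot10^7$, and $ac<3\cdot10^{14}$.
\end{proof}

To pass from Theorem \ref{new} to Theorem \ref{main} we need the following statement. It is the one step that we take from \cite{BTF} and do not prove.

\begin{ver}
Let $a<b<c$ be a non-regular $D(4)$-triple such that $b>\max\{10^5,4a\}$ and $ac<3\cdot10^{14}$. Then the system
\begin{equation}\label{system}
Y\sqrt a+X\sqrt b=(2\sqrt a+2\sqrt b)\,\alpha_{ab}^{2h},\qquad Z\sqrt a+X\sqrt c=(2\sqrt a+2\sqrt c)\,\alpha_{ac}^{2j}
\end{equation}
has no solution in nonnegative integers $X,Y,Z,h,j$ with $3\le h\le4\cdot10^7$.
\end{ver}

\begin{proof}[Deduction of Theorem \ref{main}]
By Theorem \ref{new} and Lemmas \ref{blarge} and \ref{small}, a quintuple gives such a triple and a solution of \eqref{system}. In particular $\eta_1=(1+\sqrt{a/b})\,\alpha_1^{2h}$. From $2\alpha_1^{2h}>\eta_1>\eta_3>\frac12\alpha_3^{2l}$ and $\alpha_3>2\alpha_1$ we get $h>l\ge3$.

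The bound $A<1.7\cdot10^7$ gives $\log(cd)<100$ and $\theta_2<16.7$. Since $\theta_1>5.7$, Lemma \ref{unit} yields $\theta_3<4\theta_1$. By Proposition \ref{upper}, $h<L/(2\theta_1)<4\cdot10^7$. This contradicts the finite verification.
\end{proof}

\begin{rem}
The triples in the verification are easy to list by the standard descent \cite{HTZ,BTF}. Put $f=a+b+c+\frac12(abc-rst)$. Then $\{a,b,f\}$ is a $D(4)$-triple and $c=d_+(a,b,f)>abf$. So $(ab)(af)<3\cdot10^{14}$, and one of $\sqrt{ab+4}$, $\sqrt{af+4}$ is less than $4200$.

All these triples lie in the ranges of \cite[Section 9]{BTF}, where Baker--Davenport reduction is reported to lower the bound $h<7.2\cdot10^{13}$ to $h\le2$. When $\{a,b,f\}$ is not regular, the range treated there is $ac<\min\{1.17\cdot10^{28},\,237b^3\}$, and it contains ours. When $\{a,b,f\}$ is regular, it is $r\le11091997$, $a\le135873$, $b>\max\{81a,\,18.0793a^{3/2}\}$. In that case our triples have $f\ge a+b-2r>b/5$, so $a<400$. This in turn gives $f>0.87b$, $a<200$ and $r<4400$.
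\end{rem}

\end{document}
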